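\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Prob}[1]{\mathrm{Pr}\left\{#1\right\}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Preferential attachment with arbitrary vertex or edge lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Barab\'asi--Albert process when vertices or edges are deleted, according to their age, while the graph grows. The lifetimes of one of the two may have any distribution, and the other is deleted at a uniform rate or not at all. For every such process we determine the local limit, the degree sequence, the size of the giant component and the percolation threshold. Vertices and edges behave differently. If only vertices are deleted, a surviving vertex $v$ has limiting mean degree $m\sqrt{n/v}$ at time $n$, whatever the lifetime distribution. Any deletion of edges lowers the exponent $1/2$. The percolation threshold is zero if and only if edges do not expire on their own and the logarithmic lifetime of a vertex has infinite mean. As a special case we find the exact size of the giant component when the oldest edges are deleted, a problem left open by Johansson.
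\end{abstract}

\section{Introduction}

Large networks lose nodes and links as they grow, and the risk of being lost usually depends on age. The standard model of growth is the preferential attachment graph of Barab\'asi and Albert \cite{ba}, in which each new vertex sends $m$ edges to vertices picked in proportion to their degrees. Without deletion this graph is well understood. Bollob\'as, Riordan, Spencer and Tusn\'ady \cite{brst} proved its power law, and Berger, Borgs, Chayes and Saberi \cite{bbcs} found its local limit. Bollob\'as and Riordan \cite{br} showed that for $m\ge2$ it is {\em robust}: a giant component survives random failures of any density less than one. Giant components and percolation thresholds in related models were determined by Dereich and M\"orters \cite{dm} and by Hazra, van der Hofstad and Ray \cite{hhr}. The removal of old vertices from the finished graph is treated in \cite{br} and by Eckhoff and M\"orters \cite{em}.

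Deletion during the growth is harder, since each deletion changes all later choices. Most work concerns uniformly random deletion and the degree sequence. See Cooper, Frieze and Vera \cite{cfv}, Moore, Ghoshal and Newman \cite{mgn}, Deijfen and Lindholm \cite{dl}, and Gong and Samorodnitsky \cite{gs}. For large $m$, Chung and Lu \cite{cl} obtained further structural results, and Flaxman, Frieze and Vera \cite{ffv} showed that a giant component survives a limited adversary. When the attachment is uniform and vertices are deleted uniformly, D\'iaz, Lichev and Lodewijks \cite{dll} found the local limit and studied the giant component, and Mann and Dobson \cite{md} derived message passing equations indexed by age. In the trees with vertex death of \cite{deijfen,hl}, a death does not change the attractiveness of other vertices.

For deletion by age, Armbruster and Carlsson \cite{ac} gave mean-field calculations of degrees. The closest rigorous work is that of Johansson \cite{joh}. In each step of his process a vertex arrives with probability $p>1/2$, and otherwise the $m$ oldest edges are deleted. He showed that the degrees follow a power law when $p>p_0\approx0.83113$ and have exponential tails when $p<p_0$. He also proved that there is a giant component when $m\geq2$, and left its size open.

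In this paper we solve the model for general lifetimes, of edges or of vertices. Throughout, $m\ge2$. Lifetimes are measured on a logarithmic scale, so that an object created at time $v$ with lifetime $x$ expires at time $ve^x$. Let $V$ be the lifetime of a vertex and $L_1,\dots,L_m$ those of its edges. These take values in $(0,\infty]$, and $V$ is independent of $(L_1,\dots,L_m)$. Let $L=L_i$ for a uniformly random $i$. A vertex that expires takes all incident edges with it. We assume that
\begin{center}
{\em at least one of $V$ and $L$ is exponential or identically infinite.}
\end{center}
The other is arbitrary. An exponential lifetime corresponds to deletion at a uniform rate, and a constant lifetime to deletion of the oldest.

There are four theorems. We state them briefly here, and again with all formulas in the sections where they are proved. Let $G_n$ be the graph after $n$ arrivals.

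\begin{theorem}
The number of edges in $G_n$ is $(m/2b+o(1))n$ whp\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} for an explicit constant $b$, and $G_n$ converges locally in probability to an explicit multitype branching tree.
\end{theorem}

When vertices are deleted, even the number of edges is not obvious. The number lost with a vertex depends on its degree, which depends on the number of edges at all earlier times. One has to rule out both collapse and lasting oscillation.

\begin{theorem}
The degree sequence converges to an explicit limit, whose tail is governed by a growth exponent $r\in[0,1/2]$.
\begin{enumerate}[(i)]
\item If $\Prob{V>a}=e^{-(\lambda+o(1))a}$ and $r>0$, the limiting proportion of vertices of degree at least $k$ is $k^{-\eta+o(1)}$, where $\eta=(1+\lambda)/r$.
\item If only vertices are deleted, then $r=1/2$ for every law of $V$. Otherwise $r<1/2$.
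\item If only edges are deleted, at a given overall rate, then $r$ is smallest when the oldest go first.
\end{enumerate}
\end{theorem}

By (iii), Johansson's constant $p_0$ is the exact point above which {\em every} edge lifetime distribution gives a power law. For uniform vertex deletion, the exponent in (ii) appears in the mean-field analysis of Sarshar and Roychowdhury \cite{sr}.

The main result concerns the graph $G_n(q)$ obtained by keeping each edge of $G_n$ independently with probability $q$. The case $q=1$ is $G_n$ itself.

\begin{theorem}
For $0<q\le1$, whp the largest component of $G_n(q)$ has $(\theta(q)+o(1))n$ vertices and all others have $o(n)$, where $\theta(q)$ is given by explicit integral equations.
\begin{enumerate}[(i)]
\item $\theta(q)>0$ if and only if $q>q_c=1/\nu$, where $\nu$ is a limit of explicit spectral radii.
\item $q_c=0$ if and only if $L\equiv\infty$ and $\E V=\infty$.
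\item $\theta(1)>0$ if only vertices are deleted, or if only edges are deleted and $L_1=\dots=L_m$.
\end{enumerate}
\end{theorem}

For deletion of the oldest edges the formulas simplify. They reveal a second transition in $p$, which affects the way the giant component emerges.

\begin{theorem}
In Johansson's model, $\nu$ is the spectral radius of an operator with an elementary kernel, and
$$q_c\sim\frac{2(1-p)^{1/4}}{\sqrt{(m^2-1)\ln(1/(1-p))}}\qquad\text{as }p\to1 .$$
As $\e\to0$, we have $\theta(q_c+\e)=\e^{1+o(1)}$ if $p\le p_1$ and $\theta(q_c+\e)=\e^{1/(\eta-2)+o(1)}$ if $p>p_1$, where $p_1=(2+6\sqrt3)/13\approx0.953$.
\end{theorem}

\addtocounter{theorem}{-4}

\subsection{Proof outline}

Section \ref{modelsec} defines the process and the constants, and Section \ref{branchsec} constructs the limit tree. Theorems \ref{localthm}--\ref{fifothm} are proved in Sections \ref{localsec}--\ref{fifosec}.

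Our starting point is Johansson's observation that, in logarithmic time, the half-edges at a vertex form a Crump--Mode--Jagers process. With general lifetimes it is a splitting tree, and we use the description of such trees by a scale function, due to Lambert \cite{lambert}; see also Richard \cite{richard}.

The birth rate in this process is inversely proportional to the edge density, and the main difficulty is to show that the density converges. A charging argument shows that it stays away from zero. Every subsequential limit then solves a nonlinear delay equation on the whole time axis. The key step is to count edges by the expiry times of {\em both} endpoints. When vertex lifetimes are arbitrary, this count evolves by the tensor square of a one-dimensional renewal equation. That explains the exponent $1/2$, and it forces the solution to be stationary. When edge lifetimes are arbitrary, the tensor square gives an inequality, which is enough.

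The local limit follows by counting labelled trees. For the giant component we use the last vertices to arrive for a sprinkling argument, of the kind used in \cite{bjr}. A theorem of Aldous and Lyons \cite{al} on unimodular trees shows that little is lost by setting these vertices aside.

\section{The model}\label{modelsec}

Vertex $v$ arrives at time $v$ with edges $(v,1),\dots,(v,m)$. Each edge consists of two half-edges, a {\em tail} at $v$ and a {\em head} at a random vertex. A {\em schedule} gives expiry times $D_v,D_{v,i}\in[v,\infty]$ to all vertices and edges.

We form $G_v$ from $G_{v-1}$ as follows. Add $v$, and let each of its edges independently pick a uniformly random half-edge of $G_{v-1}$ and place its head at the same vertex. If $G_{v-1}$ has no edges, the new edges are loops. Then remove every vertex and edge with expiry time at most $v$, and every edge that has lost an endpoint. The process starts at a time $o(n)$ from any graph with $o(n)$ vertices and edges, whose expiry times are arbitrary.

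The schedule may depend on $n$. We assume that it is {\em regular}, meaning that
\begin{equation}\label{regular}
\frac1n\sum_v\delta_{\left(v/n,\ \ln(D_v/v),\ \ln(D_{v,1}/v),\dots,\ \ln(D_{v,m}/v)\right)}\ \longrightarrow\ \text{Lebesgue}\otimes\text{Law}(V,L_1,\dots,L_m)
\end{equation}
vaguely on $(0,\infty)\times[0,\infty]^{m+1}$. We take the schedule to be deterministic. By conditioning, the results also hold for a random schedule that is chosen in advance and satisfies \eqref{regular} in probability. The {\em age} of $v$, and of its $m$ edges, is $\ln(n/v)$.

Independent lifetimes give a regular schedule. For other examples, suppose each step is an arrival with probability $p>1/2$ and a deletion otherwise, and put $\g=p/(1-p)$. Deleting the oldest vertex gives $V=\ln\g$, and deleting a random vertex makes $V$ exponential with rate $1/(\g-1)$. Deleting the $m$ oldest edges gives $V=\infty$ and $L_1=\dots=L_m=\ln\g$. This is Johansson's model. His index counts steps, so his $n$th graph corresponds to $(p+o(1))n$ arrivals.

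We write $e(G)$ for the number of edges of $G$. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Constants and functions}

Let
$$F(x)=\Prob{V>x},\qquad H(x)=\Prob{L>x},\qquad S(x)=F(x)H(x),$$
and write $\hat f(z)=\int_0^\infty e^{-zx}f(x)\,dx$. By \eqref{regular}, $G_n$ has $(\rho+o(1))n$ vertices, where $\rho=\hat F(1)$. We define a constant $b$ and a function $T$ in each of our two cases.

\medskip
{\bf Case I:} $F(x)=e^{-\lambda x}$ with $\lambda\ge0$. Let
$$b=\frac1{2\hat S(1+\lambda)},\qquad T(x)=e^{-\lambda x}.$$

{\bf Case II:} $H(x)=e^{-\mu x}$ with $\mu\ge0$. With $\kappa=(1+\mu)/2$, let
$$b=\frac1{\hat F(\kappa)},\qquad T(x)=b\int_0^\infty e^{-\kappa y}F(x+y)\,dy .$$
The definitions agree when both apply. Let $R_1,\dots,R_m$ be independent of each other and of the $L_i$, with $\Prob{R_i>x}=T(x)$, and put $\ell_i=\min\{L_i,R_i\}$. We will see that $R_i$ is the remaining lifetime of the vertex chosen by edge $i$.

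Let $W$ vanish on $(-\infty,0)$ and solve the renewal equation
$$W(y)=1+b\int_0^yS(x)W(y-x)\,dx,\qquad y\ge0 .$$
It is increasing. Finally, let
$$\bar d(y)=\sum_{i=1}^m\E[W(y)-W(y-\ell_i)],\qquad \om(x)=me^{-x}S(x)T(x),\qquad r=\inf\{z>0:b\hat S(z)\le1\}.$$
Note that $\om(x)>0$ exactly when $S(x)>0$. Only such $x$ occur as ages of edges below.

\begin{lemma}\label{constlem}
\begin{enumerate}[(i)]
\item $b\int_0^\infty e^{-y}F(x+y)\bar d(y)\,dy=mT(x)$ for $x\ge0$. In Case II, $\bar d(y)=me^{(1-\mu)y/2}$.
\item $W(y)=O(e^{zy})$ for all $z>r$. If $r>0$, then $e^{-ry}W(y)$ has a limit in $(0,\infty)$.
\item $r=1/2$ if $H\equiv1$, and $r<1/2$ otherwise.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{constapp}.

\section{A branching process of half-edges}\label{branchsec}

We define the {\em history} of a vertex of age $a$. At time $-a$ it has $m$ tails, with lifetimes $\ell_1,\dots,\ell_m$. Every living half-edge gives birth to heads at rate $b$, and each head has an independent lifetime that exceeds $x$ with probability $S(x)$. We observe the births and deaths up to time $0$, and call a half-edge {\em live} if it is alive at time $0$. A half-edge born at time $-x$ has age $x$. Let $d(x)$ be the number of half-edges alive just before time $-x$. Write $\PP_a,\E_a$ for this process. It is dominated by a Yule process, so all moments of the counts below are bounded for bounded $a$.

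For $\mathbf x=(x_1,\dots,x_j)\in(0,a)^j$, let $\PP_a^{\mathbf x},\E_a^{\mathbf x}$ refer to the process in which extra heads are inserted at times $-x_1,\dots,-x_j$. These never die, and they reproduce like the others. Heads that will be live are born at time $-x$ with predictable intensity $bS(x)d(x)$. The compensation formula, applied $j$ times, therefore gives for $f\ge0$
\begin{equation}\label{comp}
\E_a\sum_{h_1,\dots,h_j}f(\text{history},h_1,\dots,h_j)=\int_{(0,a)^j}\E_a^{\mathbf x}\Big[f\prod_{i=1}^jbS(x_i)d(x_i)\Big]d\mathbf x .
\end{equation}
The sum is over distinct live heads, and on the right $f$ is evaluated at the inserted heads.

Let $g_+,g_-$ be measurable functions with values in $[0,1]$. Give a live tail of age $x$ the weight $g_+(x)$ and a live head the weight $g_-(x)$. Let $\Pi$ be the product of the weights, omitting inserted heads. Define
\begin{equation}\label{Udef}
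U(a)=1+b\int_0^aS(x)(1-g_-(x))W(a-x)\,dx,\qquad
\phi_i(a)=\begin{cases}g_+(a)/U(a),&\ell_i>a,\\ U(a-\ell_i)/U(a),&\ell_i\le a.\end{cases}
\end{equation}

\begin{lemma}\label{pgflem}
Let $\alpha_i(x)=W(a-x)-W(a-x-\ell_i)$. For almost all $x,y<a$ with $S(x),S(y)>0$, we have $\E_ad(x)=\bar d(a-x)$ and
\begin{align}
\E_a\Pi&=\E\prod_i\phi_i(a),\label{pgf0}\\
\E_a^x[d(x)\Pi]&=\frac1{U(a)}\sum_i\E\Big[\big(\phi_i(a)W(a-x)-W(a-x-\ell_i)\big)\prod_{j\ne i}\phi_j(a)\Big],\label{pgf1}\\
\E_a^{x,y}[d(x)d(y)]&=\sum_{i\ne j}\E[\alpha_i(x)\alpha_j(y)]+W(a-x)\bar d(a-y)+W(a-y)\bar d(a-x).\label{pgf2}
\end{align}
\end{lemma}
This is a form of Lambert's description of splitting trees. Appendix \ref{pgfapp} gives a direct proof.

\medskip
{\bf Definition of $\mT$:} The root has an age $a$ with density $e^{-a}F(a)/\rho$, and a history with law $\PP_a$. Every other vertex is {\em entered} by one of its live half-edges. Each live half-edge that is not an entry leads to an independent child. A head of age $x$ leads to a child of type $(x,+)$, and a tail of age $x$ leads to a child of type $(x,-)$.
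\begin{itemize}
\item A vertex of type $(x,+)$ has age $x$ and is entered by tail $i$. Here $i$ is uniform, the history has law $\PP_x$, and the pair is conditioned on $\ell_i>x$.
\item A vertex of type $(x,-)$ is entered by a head inserted at time $-x$. Its age $a>x$ and its history have the joint law
\begin{equation}\label{headlaw}
\frac{b}{mT(x)}\,e^{x-a}F(a)\,d(x)\ da\,d\PP_a^x .
\end{equation}
\end{itemize}
By Lemma \ref{constlem}(i), \eqref{headlaw} is a probability measure. By the same lemma and \eqref{comp}, the ages of the live tails at the root have intensity $\om(x)/\rho$, and so do the ages of the live heads. Moreover, a vertex of type $(x,+)$ or $(x,-)$ is distributed as the root seen from one of its live tails or heads of age $x$. In particular, if the type is drawn with density proportional to $\om$, the degree of the vertex is the size-biased degree of the root.

\section{The local limit}\label{localsec}

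\begin{theorem}\label{localthm}
We have $e(G_n)/n\to m/2b$ in probability. For each $k$, the balls of radius $k$ around two independent uniform vertices of $G_n$, with vertices marked by their ages, converge in distribution to two independent copies of the ball of radius $k$ around the root of $\mT$.
\end{theorem}

The first assertion is part of the following lemma.

\begin{lemma}\label{edgelem}
Fix $\e>0$ and $x\ge0$. Then whp, uniformly for $\e n\le t\le n$, we have $e(G_t)=(m/2b+o(1))t$, and a proportion $T(x)+o(1)$ of the half-edges of $G_t$ lie at vertices $v$ with $D_v>te^x$. This remains true if the heads of a bounded number of edges are prescribed instead of random.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{localthm}]
Fix a rooted tree $\tau$ of depth at most $k$ on $\{1,\dots,j\}$, and a continuous function $f$ of $j$ ages with values in $[0,1]$. Let $N_n(\tau,f)$ be the sum of $f$ over all isomorphisms from $\tau$ onto a rooted ball of radius $k$ in $G_n$. Let $N(\tau,f)$ be the same sum for the ball around the root of $\mT$.

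Consider vertices $v_1,\dots,v_j$ of $G_n$ whose lifetimes converge, and whose ages converge to distinct limits $a_1,\dots,a_j$. We ignore the null set of limits for which some lifetime equals an age or a difference of two ages. Orient each edge of $\tau$ from its younger end to its older end, and let $x_e$ be the age of the younger end of $e$. Let $\iota$ specify which of the $m$ edges of that vertex plays the role of $e$, injectively at each vertex. We require that these edges do not expire by time $n$.

Let $\E'$ refer to the process in which these $j-1$ edges have their heads prescribed according to $\tau$. For any event $\mathcal A$,
\begin{equation}\label{force}
\Prob{\text{the $j-1$ edges have these heads, and }\mathcal A}=\E'\Big[\ind_{\mathcal A}\prod_{e=(w\to v)}\frac{\deg_{G_{w-1}}(v)}{2e(G_{w-1})}\Big],
\end{equation}
with $0/0=0$. Lemma \ref{edgelem} applies under $\E'$. It shows that when $v_u$ arrives, the vertices chosen by its unprescribed edges have remaining lifetimes that are asymptotically independent of each other and of the past, with tail function $T$. It also shows that an unprescribed edge born at time $t$ chooses $v_u$ with conditional probability $(1+o(1))b\deg(v_u)/mt$.

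Since $v_u$ outlasts time $n$, a head at $v_u$ stays until its edge or its tail vertex expires. By \eqref{regular}, the empirical law of this lifetime has limiting tail function $S$ in every time interval. Between two arrivals of heads at $v_1,\dots,v_j$, the degrees are known functions of time. Hence the logarithmic time, the vertex and the lifetime of the next arrival converge in distribution to those in $j$ independent copies of the process of Section \ref{branchsec}. That process does not explode. By induction on the number of arrivals, the histories of $v_1,\dots,v_j$ converge to independent histories with laws $\PP_{a_u}^{\mathbf x_u}$, given the $L_i$. Here $\mathbf x_u$ lists the ages of the edges of $\tau$ directed into $u$, and $R_i=\infty$ for the prescribed tails. The probability of an unprescribed edge among $v_1,\dots,v_j$ tends to $0$.

The factor for $e$ in \eqref{force} is $(1+o(1))be^{x_e}d(x_e)/mn$. We sum over $v_1,\dots,v_j$ and use \eqref{regular} and Fatou's lemma to get
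\begin{equation}\label{embed}
\liminf_n\frac{\E N_n(\tau,f)}n\ \ge\ \int f\,\sum_\iota\prod_e\frac{be^{x_e}}m\prod_u\Big(e^{-a_u}F(a_u)\,\E_{a_u}^{\mathbf x_u}\Big[\ind_{\mathcal A_u}\prod_{x\in\mathbf x_u}d(x)\Big]da_u\Big).
\end{equation}
The event $\mathcal A_u$ says that $L_i>a_u$ for the prescribed tails at $u$ and, if $u$ has depth less than $k$, that $u$ has no live half-edges other than those of $\tau$.

The right side of \eqref{embed} equals $\rho\,\E N(\tau,f)$. To see this, apply \eqref{comp} at each vertex of $\mT$ and collect the factors that belong to an edge of age $x$. If the parent holds the head, the parent contributes $bS(x)d(x)\,dx$ and the child contributes $\ind\{L_i>x\}/mH(x)$. If the parent holds the tail, the parent contributes $\ind\{L_i>x\}T(x)$ and the child contributes \eqref{headlaw}. In both cases the product is
$$\ind\{L_i>x\}\cdot\frac{be^x}md(x)\cdot e^{-a}F(a)\,da,$$
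where $a$ is the age of the child.

Now $\sum_\tau N(\tau,1)/|\mathrm{Aut}\,\tau|=1$, while $\sum_\tau N_n(\tau,1)/|\mathrm{Aut}\,\tau|\le(\rho+o(1))n$. Applying \eqref{embed} to $f$ and $1-f$ for all $\tau$, we conclude that $\E N_n(\tau,f)/n\to\rho\,\E N(\tau,f)$. This is convergence for one root. For two roots we count disjoint copies of two trees in the same way. The right side of \eqref{embed} then factorizes, which gives independence.
\end{proof}

\subsection{Proof of Lemma \ref{edgelem}}

Prescribed edges change the martingales below by $O(1)$, so we ignore them.

\medskip
{\bf Claim:} There is a $c>0$ such that for each fixed $y>0$, whp $e(G_{\lfloor yn\rfloor})\ge cyn$.

{\bf Proof of claim:} Condition \eqref{regular} is unchanged if $n$ is replaced by $yn$, so we take $y=1$. Let $I=((1-2\delta)n,n]$. Call an edge $(v,i)$ {\em durable} if $v\in I$ and $D_v,D_{v,i}>n$. Lifetimes are positive, so we can fix $\delta$ so small that the limiting proportion of non-durable edges born in any subinterval of $I$ is less than $1/20m$. Then at most $\delta n/10$ non-durable edges are born in $I$.

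For a durable edge $e=(v,i)$, let $\xi_e$ be the proportion of the edges of $G_{v-1}$ that are durable, with $\xi_e=1$ if there are no edges. Let $X=\sum_e\xi_e$. A durable edge that picks the tail of a durable edge, or is a loop, lies in $G_n$. By Azuma's inequality, $e(G_n)\ge X/2-o(n)$ whp. It remains to show that $X\ge cn$.

{\bf Case 1:} $e(G_s)\le\delta n/10$ for some $s\in I$ with $s\le(1-\delta)n$. Then at most $\delta n/5$ non-durable edges ever appear in $G_s,\dots,G_n$. Say that a non-durable edge $f$ is {\em marked} once a durable edge $f'$ has picked one of its halves. The head of $f'$ lies at an endpoint of $f$, so until time $n$ the edge $f'$ is present for as long as $f$ is. Different $f$ have different $f'$. So there are never more marked edges than durable edges present.

Thus a durable edge $e$ is a loop, or picks a durable or marked edge, with conditional probability at most $2\xi_e$. Whp at most $2X+o(n)$ durable edges do so. On the other hand, at most $m\delta n/5$ durable edges born after $s$ pick an unmarked non-durable edge. This leaves at least $m\delta n/2$ others, and so $X\ge m\delta n/5$.

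{\bf Case 2:} $e(G_s)>\delta n/10$ for all such $s$. Let $I'$ consist of the first $2\delta'n$ steps of $I$. The limiting distribution of $D_v/n$ has no finite atoms. We can therefore fix $\delta'<\delta/2$ so that at most $\delta n/20$ edges have a tail vertex that expires during $I'$. Each durable edge born in the first half of $I'$ then chooses a vertex that outlasts $I'$ with conditional probability at least $1/4$. So, outside an event of probability $o(1)$, at least $m\delta'n/5$ durable edges are present throughout the second half of $I'$. The durable edges born there have $\xi_e\ge\delta'/6$, and $X\ge cn$.\\
{\bf End of proof of claim.}

\medskip
We now measure a time $t$ by $\ln(t/n)$. To each edge associate the point $(s,u_1,u_2,u_3)$ that lists its birth time and the expiry times of the edge itself, its tail vertex and its head vertex. Let $\Xi_n$ put mass $1/mn$ on each of these points. The mass with $s\le t$ is $e^t+o(1)$, so $(\Xi_n)$ is tight. Pass to a subsequence and, by Skorokhod's theorem, suppose that $\Xi_n\to\Xi$ vaguely almost surely. For $u\ge t$ let
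$$N(t,u)=\Xi\{s\le t<u_1,\ u_2>t,\ u_3>u\}+\Xi\{s\le t<u_1,\ u_2>u,\ u_3>t\}.$$
For $t,u$ outside a countable set, $N(t,u)$ is the limiting number of half-edges present at time $t$ whose vertex outlasts $u$, divided by $mn$. This holds along any sequence of times converging to $t$.

The claim gives $\Xi\{s\le t\le\min_iu_i\}\ge ce^t$ for all rational $t$, almost surely. Letting rationals decrease to a given $t$, we get $ce^t\le N(t,t)\le2e^t$ for all $t$. Put
$$\beta(t)=e^t/N(t,t),\qquad\Theta(t,u)=N(t,u)/N(t,t).$$

Let $f$ be continuous with compact support. By Azuma's inequality, $\int f\,d\Xi_n$ changes by $o(1)$ in probability if the term of each edge is replaced by its conditional expectation given the past. Given the past, the head of an edge is placed at a uniform half-edge, regardless of $u_1$ and $u_2$. It follows that under $\Xi$ the coordinate $s$ has density $e^s$, and that given $s$ the coordinates $u_1,u_2,u_3$ are independent with tail functions $H(\cdot-s)$, $F(\cdot-s)$ and $\Theta(s,\cdot)$. Therefore, for all real $t\le u$,
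\begin{equation}\label{fluid}
\Theta(t,u)=\beta(t)\int_{-\infty}^te^{s-t}H(t-s)\big[F(t-s)\Theta(s,u)+F(u-s)\Theta(s,t)\big]ds .
\end{equation}

\begin{lemma}\label{uniquelem}
Let $\beta,\Theta$ be measurable and satisfy \eqref{fluid}. Suppose $1/2\le\beta\le C_0$ for some constant $C_0$, and that each $\Theta(t,\cdot)$ is the tail function of a probability measure on $(t,\infty]$. Then $\beta\equiv b$ and $\Theta(t,u)=T(u-t)$.
\end{lemma}

By this lemma all subsequential limits $\Xi$ are the same deterministic measure. For that measure the exceptional set of times is empty. So the counts converge along every convergent sequence of times, which gives the uniformity in Lemma \ref{edgelem}.\qed

\subsection{Proof of Lemma \ref{uniquelem}}

In Case I put $J=S$ and $\kappa=1/2$. In Case II put $J=F$ and $\kappa=(1+\mu)/2$. For $u,u'\ge t$ define
$$Q_t(u,u')=\int_{-\infty}^te^{2\kappa s}\big[J(u-s)\Theta(s,u')+J(u'-s)\Theta(s,u)\big]ds .$$
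Since $H$ is decreasing, \eqref{fluid} gives
\begin{equation}\label{QTheta}
e^{2\kappa t}\Theta(t,u)\ge\beta(t)Q_t(t,u),
\end{equation}
with equality if $u=t$, and with equality for all $u$ in Case II. In particular $Q_t(t,t)=e^{2\kappa t}/\beta(t)$. For $s\le t\le u,u'$ we obtain
\begin{equation}\label{Qeq}
Q_t(u,u')\ge Q_s(u,u')+\int_s^t\beta(y)\big[J(u-y)Q_y(y,u')+J(u'-y)Q_y(u,y)\big]dy,
\end{equation}
again with equality in Case II.

For $D\in(s,\infty]$ and $s\le t\le u$, let $Z^{s,D}$ solve
\begin{equation}\label{Zeq}
Z^{s,D}_t(u)=\ind\{u<D\}+\int_s^t\beta(y)J(u-y)Z^{s,D}_y(y)\,dy .
\end{equation}
Write $W_s(t)=Z_t^{s,\infty}(t)$, with $W_s(t)=0$ for $t<s$. Then $Z_t^{s,D}(t)=W_s(t)-W_D(t)$, and this is nonnegative and increasing in $D$.

By the product rule, $Z_t^{s,D}(u)Z_t^{s,D'}(u')$ satisfies \eqref{Qeq} with equality. Also, $Q_s$ is the joint tail function of a measure $\Lambda_s$ on $(s,\infty]^2$, of mass $Q_s(s,s)\le2e^{2\kappa s}$. Gronwall's inequality now gives
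\begin{equation}\label{tensor}
Q_t(u,u')\ge\int Z_t^{s,D}(u)\,Z_t^{s,D'}(u')\,\Lambda_s(dD,dD'),
\end{equation}
with equality in Case II.

Let $\delta=1/4C_0$. From the definition of $Q$,
$$Q_s(s+\delta,s+\delta)\ge Q_{s+\delta}(s+\delta,s+\delta)-2\delta e^{2\kappa(s+\delta)}\ge e^{2\kappa s}/2C_0 .$$
So \eqref{tensor} with $u=u'=t$ shows that $W_s(t)-W_{s+\delta}(t)\le Ce^{\kappa(t-s)}$. Summing over $s,s+\delta,s+2\delta,\dots$ gives
\begin{equation}\label{Wbound}
W_s(t)\le Ce^{\kappa(t-s)}.
\end{equation}

{\bf Case I.} Fix $t_0\le u$, and for $t\le t_0$ let $\Delta(t)=e^t\,|e^{\lambda u}\Theta(t,u)-e^{\lambda t_0}\Theta(t,t_0)|$. Then $\Delta(t)=O(e^t)$. Since $e^{\lambda u}F(u-s)$ does not depend on $u$, the second term of \eqref{fluid} cancels in this difference, and
$$\Delta(t)\le\beta(t)\int_{-\infty}^tS(t-y)\Delta(y)\,dy .$$
Comparison with \eqref{Zeq} gives $\Delta(t_0)\le\beta(t_0)W_s(t_0)\int_{-\infty}^s\Delta$ for all $s<t_0$. By \eqref{Wbound} this is $O(e^{s/2})$, so $\Delta(t_0)=0$. Thus $\Theta(t_0,u)=e^{-\lambda(u-t_0)}$, and \eqref{fluid} with $u=t$ gives $\beta\equiv b$.

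\medskip
{\bf Case II.} Equality in \eqref{tensor} gives $Q_t(t,t)\le Q_s(s,s)W_s(t)^2$. Together with \eqref{Wbound}, this shows that $W_s(t)\asymp e^{\kappa(t-s)}$ for $t\geq s$.

Let $\mathcal H$ be the set of solutions of
\begin{equation}\label{harm}
z(t)=\int_{-\infty}^t\beta(y)F(t-y)z(y)\,dy,\qquad 0\le z(t)=O(e^{\kappa t}),\qquad t\in\mathbb R .
\end{equation}
Take any sequence of pairs $(s,D)$ with $s\to-\infty$. The functions $e^{\kappa s}Z_t^{s,D}(t)$ are at most $Ce^{\kappa t}$, so a subsequence converges weakly on compact sets. By \eqref{Zeq} it converges pointwise to a member of $\mathcal H$. The choice $D=\infty$ gives some $z_0\in\mathcal H$ with $z_0(t)\asymp e^{\kappa t}$.

We show that every $z\in\mathcal H$ is a multiple of $z_0$. The ratio $z/z_0$ is a bounded harmonic function for the Markov chain that jumps from $t$ to $t-x$ with density
$$\beta(t-x)F(x)z_0(t-x)/z_0(t)\asymp e^{-\kappa x}F(x).$$
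Uniformly in $t$, these densities have exponential tails and are bounded below near $0$. Run two copies of the chain from any two points, always moving the one on the right. When their distance exceeds a large constant $K$, it has drift at most $-c$. So it returns to $[0,K]$ infinitely often. From there the copies can be made to meet within a bounded number of steps, with probability at least $c$. Hence they can be coupled to meet almost surely, and $z/z_0$ is constant.

Put $Z_t(u)=\int_{-\infty}^t\beta(y)F(u-y)z_0(y)\,dy$. By the last two paragraphs, there are bounded numbers $c(s,D)$ such that for fixed $t\le u$,
$$e^{\kappa s}Z_t^{s,D}(u)-c(s,D)Z_t(u)\to0\qquad\text{as $s\to-\infty$, uniformly in $D$.}$$
One may take $c(s,D)=e^{\kappa s}Z^{s,D}_0(0)/z_0(0)$. The measures $e^{-2\kappa s}\Lambda_s$ have bounded mass. So \eqref{tensor} shows that $Q_t(u,u')$ is a constant multiple of $Z_t(u)Z_t(u')$. We rescale $z_0$ to make the constant $1$.

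Now $z_0(t)^2=e^{2\kappa t}/\beta(t)$. In terms of $h=\beta^{-1/2}$, equation \eqref{harm} becomes
$$h(t)=\int_0^\infty\frac{e^{-\kappa x}F(x)}{h(t-x)}\,dx .$$
Thus $h$ is uniformly continuous. Also $\sup h\le\hat F(\kappa)/\inf h$ and $\inf h\ge\hat F(\kappa)/\sup h$, so $\sup h\cdot\inf h=\hat F(\kappa)$. Choose $t_j$ with $h(t_j)\to\sup h$. Then
$$\int_0^\infty e^{-\kappa x}F(x)\Big(\frac1{\inf h}-\frac1{h(t_j-x)}\Big)dx\to0 .$$
The integrand is nonnegative and $F>0$ near $0$, so uniform continuity forces $h(t_j)\to\inf h$. Hence $h$ is constant and $\beta\equiv1/\hat F(\kappa)=b$. Finally, $z_0$ is a multiple of $e^{\kappa t}$, and \eqref{QTheta} gives $\Theta(t,u)=Z_t(u)/z_0(t)=T(u-t)$.\qed

\section{The degree sequence}\label{degsec}

Let $X_k(n)$ count the vertices of $G_n$ that have degree $k$.

\begin{theorem}\label{degthm}
We have $X_k(n)/n\to x_k$ in probability, where
$$\sum_{k\ge0}x_kz^k=\int_0^\infty e^{-a}F(a)\,\E\prod_{i=1}^m\frac{z+(1-z)W(a-\ell_i)}{z+(1-z)W(a)}\,da .$$
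\begin{enumerate}[(i)]
\item Suppose $-a^{-1}\ln F(a)\to\lambda\in[0,\infty]$, and let $\eta=(1+\lambda)/r\in[2,\infty]$. Then $\sum_{j\ge k}x_j=k^{-\eta+o(1)}$. For $\eta=\infty$ this means decay faster than any power.
\item If $H\equiv1$, then $r=1/2$, and given that its age is $a$ the root of $\mT$ has mean degree $me^{a/2}$. Otherwise $r<1/2$.
\item Let $V\equiv\infty$ and fix $\E e^{-L}=1/\g=(1-p)/p$, so that $e(G_n)/n\to m(1-1/\g)$. Then $r$ is minimized by $L\equiv\ln\g$. It is positive for every such $L$ if and only if $\ln\g>2(1-1/\g)$, that is, $p>p_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking $g_\pm\equiv z$ gives $U=z+(1-z)W$ on $[0,\infty)$. The formula follows from Theorem \ref{localthm} and \eqref{pgf0}. It says that, given $a$ and the $\ell_i$, the degree is a sum of $m$ independent terms. Term $i$ is zero with probability $W(a-\ell_i)/W(a)$, and otherwise it is geometric on $\{1,2,\dots\}$ with mean $W(a)$.

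For (i), the degree at age $a$ is at least $k$ with probability at most $m(1-1/W(a))^{k/m-1}$. Let $z>r$ and $a_0=z^{-1}\ln k$. By Lemma \ref{constlem}(ii), ages below $a_0$ contribute less than any power of $k$. The other ages contribute at most $e^{-a_0}F(a_0)$. Letting $z\downarrow r$ gives the upper bound. If $r>0$, then $W(a-\ell_1)/W(a)\to e^{-r\ell_1}<1$ as $a\to\infty$. So for $a\ge r^{-1}\ln k$ the degree is at least $k$ with probability at least $c$. This gives the lower bound.

Part (ii) is contained in Lemma \ref{constlem}. For (iii), Jensen's inequality gives, for $0<z<1$,
\begin{equation}\label{jensen}
b\hat S(z)=\frac{1-\E e^{-zL}}{2z(1-1/\g)}\ge\frac{1-\g^{-z}}{2z(1-1/\g)},
\end{equation}
with equality for constant $L$. The right side increases to $\ln\g/(2(1-1/\g))$ as $z\downarrow0$.
\end{proof}

\section{The largest component}\label{giantsec}

Fix $0<q\le1$. With $U$ and $\phi_i$ as in \eqref{Udef}, let $(g_+,g_-)$ be the least solution on $\{S>0\}$, with values in $[0,1]$ and up to null sets, of
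\begin{align}
g_-(x)&=1-q+\frac{q}{mH(x)T(x)U(x)}\sum_i\E\Big[\ind\{\ell_i>x\}\prod_{j\ne i}\phi_j(x)\Big],\label{gminus}\\
g_+(x)&=1-q+\frac{qb}{mT(x)}\int_x^\infty\frac{e^{x-a}F(a)}{U(a)}\sum_i\E\Big[\big(\phi_i(a)W(a-x)-W(a-x-\ell_i)\big)\prod_{j\ne i}\phi_j(a)\Big]da .\label{gplus}
\end{align}
Define
\begin{equation}\label{theta}
\theta(q)=\int_0^\infty e^{-a}F(a)\Big(1-\E\prod_i\phi_i(a)\Big)da .
\end{equation}

Let $\mT_A$ be the subgraph of $\mT$ on the vertices with age in $(1/A,A)$, keeping only those edges whose age $x$ satisfies $\om(x)\ge1/A$. Let $M_A$ be its mean offspring operator, acting on $L^2$ of the corresponding set of types $(x,\pm)$. Here a vertex of age at least $A$ is given no offspring. The spectral radius $\nu_A$ of $M_A$ increases with $A$, and we put $\nu=\lim_{A\to\infty}\nu_A$.

\begin{theorem}\label{giantthm}
Whp the largest component of $G_n(q)$ has $(\theta(q)+o(1))n$ vertices, and the second largest has $o(n)$.
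\begin{enumerate}[(i)]
\item $\theta(q)>0$ if and only if $q\nu>1$.
\item $\nu=\infty$ if and only if $H\equiv1$ and $\E V=\infty$.
\item $\theta(1)>0$ if $H\equiv1$, or if $F\equiv1$ and $L_1=\dots=L_m$.
\end{enumerate}
\end{theorem}

Give the edges of $\mT$ independent uniform labels in $[0,1]$, and call an edge {\em open} if its label is less than $q$. Let $\mC$ be the open cluster of the root. Call a vertex {\em fertile} if an infinite open path starts there and leads away from the root.

By Lemma \ref{pgflem}, equations \eqref{gminus} and \eqref{gplus} are the one-step recursion for the probability that a head, or a tail, of age $x$ fails to lead along an open edge to a fertile child. As for any branching process, iteration from $g_\pm=0$ increases to these probabilities, and they form the least solution. So $\theta(q)=\rho\,\Prob{|\mC|=\infty}$.

Let $\mT_A(q)$ be the subgraph of $\mT_A$ formed by the edges with labels less than $q(1-1/A)$. Let $\theta_A$ be $\rho$ times the probability that the root lies in an infinite component of $\mT_A(q)$.

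\begin{lemma}\label{exhaust}
$\theta_A\to\theta(q)$ as $A\to\infty$.
\end{lemma}

We prove the lemma at the end of the section. The theorem then follows from four claims.

\medskip
{\bf Claim 1: The two largest components have the stated sizes.} By Theorem \ref{localthm}, whp $(\rho\,\Prob{|\mC|\ge K}+o(1))n$ vertices of $G_n(q)$ lie in components of size at least $K$. Letting $K\to\infty$, the two largest components together have at most $(\theta(q)+o(1))n$ vertices. It remains to bound the largest from below.

Fix $A$ and $\e>0$, and let $n'=e^{-1/A}n$. Let $G'$ be the subgraph of $G_n(q)$ induced by the vertices $v\le n'$. The schedule is fixed, so $G'$ is determined by the choices and labels of the edges born by time $n'$. We condition on these. Call a component of $G'$ {\em large} if it has at least $K\ge2$ vertices. By Theorem \ref{localthm}, whp the large components cover at least $(\theta_A-\e)n$ vertices. Each such vertex has positive degree in $G_t$ for all $n'\le t\le n$.

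Split the large components into two classes, each covering at least $\e n$ vertices. This can be done in at most $2^{n/K}$ ways. By \eqref{regular}, at least $c_An$ vertices $v\in(n',n]$ have $D_v,D_{v,1},D_{v,2}>n$, where $c_A>0$ does not depend on $K$. The total degree is always at most $3mn$. So, given the past, each such $v$ joins the two classes in $G_n(q)$ with probability at least $(q\e/3m)^2$. The probability that some split is not joined is at most
$$2^{n/K}\exp\{-c_A(q\e/3m)^2n\},$$
which is $o(1)$ for large $K$. When every split is joined, one component contains all but $3\e n$ of the vertices in large components. Lemma \ref{exhaust} finishes the claim.

\medskip
{\bf Claim 2: $\theta(q)>0$ if and only if $q\nu>1$.} On the types of $\mT_A$, the normalizing constants in the definition of $\mT$ are bounded and so are the ages. Hence the offspring numbers have uniformly bounded second moments. By \eqref{comp}, $M_A$ is the sum of an integral operator with bounded kernel and a bounded multiplication operator. The latter counts the children of type $(x,-)$ of a vertex of type $(x,+)$, so its square is zero. Thus $M_A^2$ has a bounded kernel. In particular, generation $k$ has expected size at most $(\nu_A+o(1))^k$, uniformly in the starting type.

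If $\theta(q)>0$, then $\theta_A>0$ for some $A$. So $q(1-1/A)\nu_A\ge1$, and $q\nu>1$.

Conversely, suppose $q\nu_A>1$. The Krein--Rutman theorem states that a compact positive operator with positive spectral radius has a nonnegative eigenfunction for that radius. So $M_A^2f_0=\nu_A^2f_0$ for some nonzero $f_0\ge0$, and $f=M_Af_0+\nu_Af_0$ is a bounded eigenfunction of $M_A$. Start the open part of $\mT_A$ from a type with $f>0$. The sum of $f$ over generation $k$, divided by $(q\nu_A)^k$, is a martingale. Its $k$th increment has variance at most $C(q\nu_A)^{-2k}(q\nu_A+o(1))^k$. It is therefore bounded in $L^2$, and the process survives with positive probability. The root has a child of such a type with positive probability, so $\theta(q)>0$.

\medskip
{\bf Claim 3: $\nu=\infty$ if and only if $H\equiv1$ and $\E V=\infty$.} The computation following \eqref{embed} also counts paths from the root, if we drop the condition that there are no other live half-edges. By Lemma \ref{pgflem}, $\E_ad(x)\le mW(a-x)$ and $\E_a^{x,y}[d(x)d(y)]\le m(m+1)W(a-x)W(a-y)$. So the expected size of generation $k$ of $\mT$ is at most
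$$C^{k+1}\int\prod_{j=0}^ke^{-a_j}F(a_j)\prod_{j=1}^ke^{\min\{a_{j-1},a_j\}}W(|a_j-a_{j-1}|)\,da_0\cdots da_k=C^{k+1}\langle f,B^kf\rangle .$$
Here $f(a)=(e^{-a}F(a))^{1/2}$, and $B$ has the kernel
$$B(a,a')=\sqrt{F(a)F(a')}\,e^{-|a-a'|/2}\,W(|a-a'|).$$
If $H\not\equiv1$, then $r<1/2$, and $B$ is dominated by an integrable convolution kernel. If $H\equiv1$ and $\E V=\int F<\infty$, then $B$ is dominated by the square integrable kernel $C\sqrt{F(a)F(a')}$. In both cases $B$ is bounded on $L^2(0,\infty)$. So $\theta(q)=0$ for small $q$, and $\nu<\infty$.

Now let $H\equiv1$ and $\int F=\infty$. Fix $x_0>0$ with $\om(x_0)>0$, and let $I=(x_0/2,x_0)$. For $x,y\in I$ and $a>x_0$, equation \eqref{pgf2} and Lemma \ref{constlem}(i) give
$$\E_a^{x,y}[d(x)d(y)]\ge\bar d(a-x)\bar d(a-y)/m\ge ce^a .$$
A vertex of type $(x,+)$ has a child of type $(x,-)$ with probability at least $c$. By \eqref{comp} and \eqref{headlaw}, that child has on average at least $c\int_{x_0}^AF$ children with types in $I\times\{+\}$ in $\mT_A$, for large $A$. Hence $\nu_A^2\ge c\int_{x_0}^AF\to\infty$.

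\medskip
{\bf Claim 4: Part (iii) holds.} Being a local limit, $\mT$ is unimodular, that is, it satisfies the mass transport principle \cite{al}. The root of an almost surely finite unimodular tree has mean degree less than $2$. It is therefore enough to show that the root has mean degree greater than $2$, given that it is not isolated. If $H\equiv1$, this follows from Theorem \ref{degthm}(ii).

Let $F\equiv1$ and $L_1=\dots=L_m$. Then $\rho=1$ and $\hat S(1)=1/2b$, so $\hat W(1)=2$ and the root has mean degree $2\int\om=m/b$. At age $a$, each of the $m$ terms of the degree is nonzero with probability $1-\E W(a-L)/W(a)=W'(a)/bW(a)$. By Jensen's inequality,
$$\int_0^\infty e^{-a}\frac{W'(a)}{W(a)}\,da=\int_0^\infty e^{-a}\ln W(a)\,da\le\ln2 .$$
All $m$ terms are nonzero when $L>a$. So the probability that the root is not isolated is at most
$$\frac1{2b}+m\Big(\frac{\ln2}b-\frac1{2b}\Big)<\frac m{2b},$$
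because $m(2-2\ln2)>1$ for $m\ge2$. This completes the proof of Theorem \ref{giantthm}.

\subsection{Proof of Lemma \ref{exhaust}}

We may assume that $\theta(q)>0$. We first show that $\mC$ almost surely has at least three ends when it is infinite.

Choose $x_0>0$ so small that $S(x_0)>0$, that $\Prob{\min_i\ell_i>x_0}>0$, and that with positive probability the root has an open edge of age greater than $x_0$ leading to a fertile child. Call a live half-edge {\em old} if its age exceeds $x_0$. For $x\le x_0$ we have two bounds, uniform in $x$.
\begin{enumerate}[(a)]
\item Ignore the inserted head of a vertex of type $(x,-)$, together with the half-edges descended from it. On the event that there is an old half-edge, the law of what remains is at least $b\rho/m$ times the law of the root. This follows from \eqref{headlaw}, since $d(x)\ge1$ on that event.
\item A vertex of type $(x,+)$ has an open edge to a child of type $(x,-)$ with probability at least $c$, since $m\ge2$.
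\end{enumerate}
By (a) and (b), a vertex of type $(x,\pm)$ with $x\le x_0$ is fertile with probability at least $c$.

An old half-edge gives birth at rate $b$ throughout $(-x_0,0]$. So with probability at least $c$ it produces three live heads that lead along open edges to fertile children. This applies to the entry of a vertex of type $(x,\pm)$ with $x>x_0$, and to an old tail at the root. Using (a) and (b) once more, we find that for every type, the open subtree below a vertex of that type has at least three ends with probability at least $c$.

Given the types in the first $k$ generations of $\mC$, the conditional probability that $\mC$ has at least three ends is thus at least $c$ whenever generation $k$ is nonempty. By L\'evy's zero-one law, an infinite $\mC$ almost surely has at least three ends.

We use the following result of Aldous and Lyons \cite[Theorems 6.1 and 6.2]{al}. The root of an infinite unimodular random tree has mean degree at least $2$, with equality only if the tree almost surely has at most two ends.

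Let $\mathcal B$ be the event that $\mC$ is infinite but contains no infinite component of any $\mT_A(q)$. This event does not depend on the position of the root in $\mC$. If it has positive probability, then $\mC$ conditioned on $\mathcal B$ is unimodular. Under this conditioning the components of $\mT_A(q)$ in $\mC$ are finite trees, so the root has mean degree less than $2$ in $\mT_A(q)$. Letting $A\to\infty$, its mean degree in $\mC$ is at most $2$. Then $\mC$ has at most two ends, a contradiction.

So an infinite $\mC$ almost surely contains an infinite component of some $\mT_A(q)$. The finite path from the root to that component lies in $\mT_{A'}(q)$ for all large $A'$.\qed

\section{Deletion of the oldest edges}\label{fifosec}

Let $V\equiv\infty$ and $L_1=\dots=L_m=L=\ln\g$, where $\g=p/(1-p)$. Then $b=\g/(2\g-2)$ and $T\equiv1$. The function $W$ satisfies $W'(y)=b(W(y)-W(y-L))$, so $W(y)=e^{by}$ on $[0,L]$. All $\phi_i$ equal one function $\phi$, which is $g_+/U$ on $[0,L)$ and $U(a-L)/U(a)$ for $a\ge L$. Equations \eqref{gminus}--\eqref{theta} become, for $0\le x<L$,
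\begin{gather*}
g_-(x)=1-q+q\,\frac{g_+(x)^{m-1}}{U(x)^m},\qquad\theta(q)=\int_0^\infty e^{-a}(1-\phi(a)^m)\,da,\\
g_+(x)=1-q+qb\int_x^\infty e^{x-a}\phi(a)^{m-1}\,\frac{\phi(a)W(a-x)-W(a-x-L)}{U(a)}\,da .
\end{gather*}
The giant component of Johansson's graph after $n$ steps thus has $(p\,\theta(1)+o(1))n$ vertices whp. By Theorem \ref{giantthm}, $0<q_c<1$. Put
$$w=\frac1{2\sqrt{\g-1}},\qquad\psi=\frac{\arctan\sqrt{\g-1}-wL}2,\qquad k(u)=\frac{(m+1)\cos(wu+\psi)}{4w\sin\psi}-me^{2w^2u}.$$

\begin{theorem}\label{fifothm}
\begin{enumerate}[(i)]
\item $1/q_c$ is the spectral radius of the operator $M$ on pairs of functions on $[0,L]$ given by
\begin{align*}
(Mh)_+(x)&=(m-1)h_-(x)+mb\int_0^xe^{2w^2(x-y)}h_+(y)\,dy,\\
(Mh)_-(x)&=mb\int_x^Le^{2w^2(y-x)}h_-(y)\,dy+b\int_0^Lk(|x-y|)h_+(y)\,dy .
\end{align*}
\item $q_c\sim2\g^{-1/4}((m^2-1)\ln\g)^{-1/2}$ as $p\to1$.
\item $\theta(q_c+\e)=\e^{\max\{1,\,1/(\eta-2)\}+o(1)}$ as $\e\to0$, where $\eta=1/r$. Moreover $\eta<3$ if and only if $p>p_1=(2+6\sqrt3)/13$.
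\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Proof of (i).} We show that $M$ is the mean offspring operator of $\mT$, written in terms of $h=e^{-x/2}f$. Since $M^2$ has a bounded kernel, $M_A^2$ then converges to it in norm in these coordinates. The spectral radius is continuous at compact operators, so (i) will follow.

We have $b-1/2=2w^2$, and $\bar d(y)=me^{by}$ for $y<L$. The first three terms of $M$ now follow directly from \eqref{comp} and \eqref{headlaw}. For the last, define
$$\Gamma(u)=\int_0^\infty e^{-z}W(z)W(z+u)\,dz,\qquad\varphi(u)=e^{-u/2}\Gamma(u).$$
These are finite because $r<1/2$, and $\varphi$ is even. For $0<u<L$, the equation for $W'$ gives
\begin{equation}\label{delay}
\varphi'(u)=2w^2\varphi(u)-b\g^{-1/2}\varphi(L-u).
\end{equation}
Differentiating again gives $\varphi''=(4w^4-b^2/\g)\varphi=-w^2\varphi$. This is the method used by K\"uchler and Mensch \cite{km} for covariances of delay equations. Also $2\Gamma'(0^+)=\int e^{-z}(W^2)'=\Gamma(0)-1$, so $\varphi'(0^+)=-1/2$. Hence $\varphi(u)=\cos(wu+\psi')/(2w\sin\psi')$ for some $\psi'$.

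Let $\chi=\arctan2w$. Then $2w^2=w\tan\chi$ and $b\g^{-1/2}=w/\cos\chi$, so \eqref{delay} reads $\cos(wL-wu+\psi')=\sin(wu+\psi'+\chi)$. This gives $\psi'\equiv\psi\pmod\pi$.

Let $x>y$ and $u=x-y$. In \eqref{pgf2} we have $\alpha_i(x)=W'(a-x)/b$. So a vertex of type $(x,-)$ has children of type $(y,+)$ with intensity
$$(m-1)\int_0^\infty e^{-z}W'(z)W'(z+u)\,dz+b\int_0^\infty e^{-z}\big(W(z)W(z+u)\big)'dz .$$
The second integral is $\Gamma(u)-W(u)$. Differentiating $\Gamma'(u)=e^u\int_u^\infty e^{-z}W(z-u)W'(z)\,dz$ shows that the first is $\Gamma'(u)-\Gamma''(u)-W'(u)$. This equals $b\Gamma(u)/2-bW(u)$, since $w^2+1/4=b/2$. The intensity is therefore
$$b\Big(\frac{m+1}2\Gamma(u)-mW(u)\Big)=e^{u/2}bk(u).$$
By \eqref{headlaw}, the intensity multiplied by $e^{-x}$ is symmetric in $x$ and $y$. This covers $x<y$ and proves (i).

{\bf Proof of (ii).} As $\g\to\infty$ we have $b\to1/2$, $wL\to0$ and $\psi\to\pi/4$. So $bk(u)\sim(m+1)\sqrt\g/4$ uniformly on $[0,L]$. Let $N^2=(m^2-1)L\sqrt\g/4$, and note that $L=o(N)$. For the constant pair $h=(1,N/(m-1))$ we get $Mh=(1+o(1))Nh$ uniformly. Hence $\nu\sim N$.

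{\bf Proof of (iii).} Here we let $M$ act in the original coordinates. Let $q=q_c+\e$, let $\sigma(x,\pm)$ be the probability that a vertex of type $(x,\pm)$ is fertile, and let $s=\|\sigma\|_1>0$. We first show that $\sigma\asymp s$, uniformly in $\e$ and in the type.

The upper bound follows from $\sigma\le M^2\sigma$. For the lower bound, put $s_+=\int\sigma(y,+)\,dy$. For a vertex of type $(x,-)$, let $Y$ count its open edges to fertile children of types $(y,+)$ if its age is at most $2L$, and let $Y=0$ otherwise. By \eqref{comp} and \eqref{pgf2}, $\E Y\ge cs_+$. By \eqref{comp} and the bounded moments, $\E Y^2\le Cs_+$. So $\sigma(x,-)\ge(\E Y)^2/\E Y^2\ge cs_+$. Also $\sigma(x,+)\ge q\sigma(x,-)$, which implies $s_+\ge cs$. Thus $\sigma\ge cs$.

By \eqref{pgf2}, the kernel of $M$ from types $(x,-)$ to types $(y,+)$ is bounded below. So the whole kernel of $M^2+M^3$ is bounded above and below, and $M$ has a left eigenfunction $f^*\asymp1$ for the eigenvalue $\nu$. Therefore
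\begin{equation}\label{balance}
\int f^*\,(qM\sigma-\sigma)=(q\nu-1)\int f^*\sigma\asymp\e s .
\end{equation}
Suppose a vertex has $N$ children, and let $y_j\asymp s$ be the value of $q\sigma$ at the type of the $j$th child. Then
$$qM\sigma-\sigma=\E\Big[\sum_jy_j-1+\prod_j(1-y_j)\Big].$$
The bracket is increasing in each $y_j$. When all $y_j$ equal $y\in(0,1]$ and $N\ge1$, it is of order $(N-1)y\min\{Ny,1\}$. Now $\om\asymp1$ on $[0,L)$, and averaging the type against $\om$ gives $N+1$ the size-biased degree distribution. So \eqref{balance} becomes
$$\e\asymp\sum_{j\ge3}j^2x_j\min\{js,1\}.$$
In particular $s\to0$ as $\e\to0$. By Theorem \ref{degthm}(i) the sum is $s^{\min\{1,\eta-2\}+o(1)}$. Finally $\theta(q)\asymp s$, since the root has finite mean degree. This gives the exponent.

By \eqref{jensen}, $r>1/3$ if and only if $2(1+y+y^2)<3$, where $y=\g^{-1/3}$. This is equivalent to $\g>(1+\sqrt3)^3$, that is, to $p>p_1$.
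\end{proof}

\section{Concluding remarks}

We have not treated the case in which $V$ and $L$ both have general distributions. The lower bound on the number of edges and the limit equation \eqref{fluid} remain valid there, but we do not know whether every solution of \eqref{fluid} is stationary. Deletion rules that depend on degrees are also outside our method. Finally, we have not studied distances or the maximum degree. These can depend on $o(n)$ exceptional vertices, and so they require more information about the schedule than \eqref{regular} provides.

\begin{thebibliography}{99}
\bibitem{al} D. Aldous and R. Lyons. Processes on unimodular random networks. {\em Electron. J. Probab.} 12 (2007), 1454--1508.
\bibitem{ac} B. Armbruster and J. G. Carlsson. Dynamic network models. arXiv:1103.2843.
\bibitem{ba} A.-L. Barab\'asi and R. Albert. Emergence of scaling in random networks. {\em Science} 286 (1999), 509--512.
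\bibitem{bbcs} N. Berger, C. Borgs, J. Chayes and A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. {\em Ann. Probab.} 42 (2014), 1--40.
\bibitem{bjr} B. Bollob\'as, S. Janson and O. Riordan. The phase transition in inhomogeneous random graphs. {\em Random Structures Algorithms} 31 (2007), 3--122.
\bibitem{br} B. Bollob\'as and O. Riordan. Robustness and vulnerability of scale-free random graphs. {\em Internet Math.} 1 (2004), 1--35.
\bibitem{brst} B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady. The degree sequence of a scale-free random graph process. {\em Random Structures Algorithms} 18 (2001), 279--290.
\bibitem{cl} F. Chung and L. Lu. Coupling online and offline analyses for random power law graphs. {\em Internet Math.} 1 (2004), 409--461.
\bibitem{cfv} C. Cooper, A. Frieze and J. Vera. Random deletion in a scale-free random graph process. {\em Internet Math.} 1 (2004), 463--483.
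\bibitem{deijfen} M. Deijfen. Random networks with preferential growth and vertex death. arXiv:1509.07033.
\bibitem{dl} M. Deijfen and M. Lindholm. Growing networks with preferential addition and deletion of edges. arXiv:1509.07032.
\bibitem{dm} S. Dereich and P. M\"orters. Random networks with sublinear preferential attachment: the giant component. {\em Ann. Probab.} 41 (2013), 329--384.
\bibitem{dll} J. D\'iaz, L. Lichev and B. Lodewijks. Dynamic random graphs with vertex removal. arXiv:2207.05046.
\bibitem{em} M. Eckhoff and P. M\"orters. Vulnerability of robust preferential attachment networks. {\em Electron. J. Probab.} 19 (2014), no. 57.
\bibitem{ffv} A. Flaxman, A. Frieze and J. Vera. Adversarial deletion in a scale-free random graph process. {\em Combin. Probab. Comput.} 16 (2007), 261--270.
\bibitem{gs} X. Gong and G. Samorodnitsky. How robust is scale-free structure? Phase transitions in preferential attachment model under attack. arXiv:2609.10839.
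\bibitem{hhr} R. S. Hazra, R. van der Hofstad and R. Ray. Percolation on preferential attachment models. Preprint, 2023.
\bibitem{hl} M. Heydenreich and B. Lodewijks. Preferential attachment trees with vertex death: lack of persistence of the maximum degree. arXiv:2503.08675.
\bibitem{joh} T. Johansson. Deletion of oldest edges in a preferential attachment graph. arXiv:1610.04588.
\bibitem{km} U. K\"uchler and B. Mensch. Langevin's stochastic differential equation extended by a time-delayed term. {\em Stochastics Stochastics Rep.} 40 (1992), 23--42.
\bibitem{lambert} A. Lambert. The contour of splitting trees is a L\'evy process. {\em Ann. Probab.} 38 (2010), 348--395.
\bibitem{md} P. Mann and S. Dobson. Age-targeted failure in evolving networks with addition and deletion of vertices. arXiv:2609.18981.
\bibitem{mgn} C. Moore, G. Ghoshal and M. E. J. Newman. Exact solutions for models of evolving networks with addition and deletion of nodes. {\em Phys. Rev. E} 74 (2006), 036121.
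\bibitem{richard} M. Richard. Splitting trees with neutral mutations at birth. arXiv:1305.3319.
\bibitem{sr} N. Sarshar and V. Roychowdhury. Scale-free and stable structures in complex ad hoc networks. {\em Phys. Rev. E} 69 (2004), 026101.
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{constlem}}\label{constapp}

{\bf Proof of (i).} The function $W-W(\cdot-\ell_i)$ solves the renewal equation for $W$ with $1$ replaced by $\ind_{[0,\ell_i)}$. So $\bar d$ is the unique locally bounded solution of
\begin{equation}\label{deq}
\bar d(y)=mH(y)T(y)+b\int_0^yS(x)\bar d(y-x)\,dx .
\end{equation}
In Case I we have $HT=S$ and $b\hat S(1+\lambda)=1/2$. So the Laplace transform of $\bar d$ at $1+\lambda$ is $m/b$, which is the required identity.

In Case II, substituting $me^{(1-\mu)y/2}$ into the right side of \eqref{deq} gives
$$me^{(1-\mu)y/2}\Big(b\int_y^\infty e^{-\kappa x}F(x)\,dx+b\int_0^ye^{-\kappa x}F(x)\,dx\Big)=me^{(1-\mu)y/2}.$$
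So this function is $\bar d$, and the identity is the definition of $T$.

{\bf Proof of (ii).} For $z>r$ we have $\hat W(z)=1/(z(1-b\hat S(z)))<\infty$. Since $W$ is increasing, $W(y)=O(e^{zy})$. If $r>0$, then $be^{-rx}S(x)$ is a probability density with finite mean, and the key renewal theorem applies to $e^{-ry}W(y)$.

{\bf Proof of (iii).} In Case II, $b\hat S((1-\mu)/2)=1$, so $r=\max\{0,(1-\mu)/2\}$. In Case I, with $z=\lambda+1/2$,
$$b\hat S(1/2)=\frac{\hat H(z)}{2\hat H(2z)}=\frac{1-\E e^{-zL}}{1-\E e^{-2zL}} .$$
This equals $1$ if $L\equiv\infty$, and it is less than $1$ otherwise.\qed

\section{Proof of Lemma \ref{pgflem}}\label{pgfapp}

Let $u(a)$ be the expected product of the weights of the live half-edges among a head born at time $-a$ and its descendants. Put $\widetilde U(a)=\exp\{b\int_0^a(1-u)\}$, with $\widetilde U=1$ on $(-\infty,0)$. Births form a Poisson process. So for a half-edge born at time $-a$ with lifetime $\ell$, the expected product over its proper descendants is $\widetilde U(a-\ell)/\widetilde U(a)$. If $\ell$ has tail function $S$, this gives
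$$u(a)\widetilde U(a)=\E\widetilde U(a-\ell)-S(a)(1-g_-(a)).$$
Since $\widetilde U'=b(1-u)\widetilde U$, the function $Y=\widetilde U-1$ satisfies the linear equation
$$Y'(a)=b\big(Y(a)-\E Y(a-\ell)+S(a)(1-g_-(a))\big).$$
Integrating,
$$Y(a)=b\int_0^aS(x)(1-g_-(x))\,dx+b\int_0^aS(x)Y(a-x)\,dx .$$
By the renewal equation for $W$, the solution is $U-1$. Thus $\widetilde U=U$. Given $\ell_1,\dots,\ell_m$, the $m$ tails have independent families, and \eqref{pgf0} follows.

Now replace $g_-$ by $g_-+\e h$ for a bounded function $h$. For fixed $a$ the number of heads has an exponential moment, so the computation remains valid for small $|\e|$ and both sides of \eqref{pgf0} are analytic in $\e$. By \eqref{comp}, the derivative of the left side at $\e=0$ is
$$\int_0^abS(x)h(x)\,\E_a^x[d(x)\Pi]\,dx .$$
The derivative of $U(a)$ is $-\int bS(x)h(x)W(a-x)\,dx$. As $h$ is arbitrary, we obtain \eqref{pgf1}. The case $g_\pm\equiv1$ gives $\E_ad(x)=\bar d(a-x)$.

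Finally, for $g_+\equiv1$ and $g_-=1+\e h$ we have
$$\phi_i(a)=1+\frac{\e\int bS(x)h(x)\alpha_i(x)\,dx}{1-\e\int bS(x)h(x)W(a-x)\,dx}.$$
Comparing the coefficients of $\e^2$ in \eqref{pgf0}, and using \eqref{comp} with $j=2$, gives \eqref{pgf2}.\qed

\end{document}
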